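\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}

\numberwithin{equation}{section}

\title[Knotted Lagrangian spheres]{Symplectic area detects knotted Lagrangian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two Lagrangian spheres may be isotopic as smooth submanifolds although no isotopy between them consists of Lagrangian spheres. This \emph{symplectic knottedness} was discovered by Seidel \cite{knotted}, who told the spheres apart by means of Floer homology. The purpose of this note is to derive his theorem from the positivity of the area of holomorphic curves. The argument involves neither Floer homology nor Maslov indices. Its one computation concerning Dehn twists is that of their effect on the Liouville form.

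We first fix the terminology. Two closed Lagrangian submanifolds are \emph{Lagrangian isotopic} if they can be joined by a smooth family of embedded Lagrangian submanifolds. If their first Betti number is zero, such a family is induced by a compactly supported Hamiltonian isotopy of the ambient manifold. As in \cite{knotted}, contact type boundaries are understood to be convex.

The examples arise as follows. Let $K$ be a Lagrangian sphere, and identify a neighbourhood of it with a disc bundle in $T^*S^n$. A reparametrization of the geodesic flow defines a symplectic automorphism $\tau_K$ supported in that neighbourhood, the \emph{generalized Dehn twist}; the formula is recalled in section \ref{sec:twists}. One then applies the powers of $\tau_K$ to a second Lagrangian sphere $L$. In dimension four the even powers yield smoothly isotopic spheres \cite[Lemma 6.3]{knotted}. That fact explains the interest of the following statement, but plays no role in its proof.

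\begin{theorem}\label{th:main}
Let $(M^{2n},\omega)$, $n \geq 2$, be obtained from a compact symplectic manifold with contact type boundary by removing the boundary, and suppose that $\omega$ is exact. Let $K,L \subset M$ be Lagrangian spheres which meet transversely and in exactly one point. Then no two of the spheres $\tau_K^k(L)$, $k \in \Z$, are Lagrangian isotopic.
\end{theorem}

Seidel's result \cite[Theorem 1.1]{knotted} is the case where $n = 2$, $L = L_1$, $K = L_2$ and the exponents are even. His two further hypotheses, the presence of a third sphere $L_3$ and the vanishing of $c_1(M)$, will not be needed.

\begin{corollary}
Under the same hypotheses, no power $\tau_K^k$ with $k \neq 0$ can be joined to the identity by a symplectic isotopy, compactly supported or not. \qed
\end{corollary}

Several proofs of Seidel's theorem are known. The original one combines Pozniak's spectral sequence with the Morse indices of geodesics on $S^2$. The simplest one known to us is Seidel's second proof \cite{graded}. It uses graded Lagrangian submanifolds, the isotopy invariance of absolutely graded Floer cohomology, and a computation of the shift in grading caused by a twist. It keeps the third sphere and a condition on $c_1$. For Milnor fibres of type $(A_m)$, the relevant Floer groups were determined by Khovanov and Seidel \cite{ks}. In general they can be studied through the exact sequence of \cite{les} and its iteration by Keating \cite{keating}. Jannaud \cite{jannaud} has used this to treat configurations of only two spheres, so we claim no novelty for the weaker hypotheses. There are also theorems about positive products of twists, due to Barth, Geiges and Zehmisch \cite{bgz} and to Torricelli \cite{torricelli}. They concern automorphisms and noncompact Lagrangian discs, with isotopies that are fixed at infinity.

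Of the analysis underlying Floer homology, we use only the Fredholm property and the compactness theorem, both stated in section \ref{sec:strips}. No gluing theorem, index formula or generic almost complex structure is required. The ingredients of the proof have the following sources. Proposition \ref{th:inequality} is a form of the triangle inequality for spectral invariants, which goes back to Viterbo \cite{viterbo}; see Remark \ref{rem:floer}. We prove it directly by Gromov's continuity method \cite{gromov}, with a cut-off Hamiltonian term as in Oh's proof of Chekanov's theorem \cite{oh}. Lemma \ref{th:liouville} is a familiar formula; compare \cite{les} and \cite[Lemma 4.4]{bgz}. What we have not found in the literature is the observation that the formula contradicts the inequality once $L$ has been rotated slightly.

\section{An outline of the proof}\label{sec:outline}

Let $M$, $K$ and $L$ be as in Theorem \ref{th:main}, and write $K \cap L = \{x\}$. We will work with a primitive $\lambda$ of $\omega$ whose pullbacks to $K$ and to $L$ vanish. Nothing is required of $\lambda$ near the boundary. The obstruction to isotopy is the following.

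\begin{proposition}\label{th:inequality}
Suppose that $d\lambda = \omega$, $\lambda|K = 0$ and $\lambda|L = 0$. Let $L'$ be Lagrangian isotopic to $L$, and let $f: L' \to \R$ satisfy $df = \lambda|L'$. Then there are points
\[
y \in L' \cap K, \quad z \in L' \cap L \qquad \text{such that} \qquad f(y) \leq f(z).
\]
\end{proposition}

By Stokes' theorem, $f(z) - f(y)$ is the symplectic area of a suitably oriented triangle with corners $x,y,z$ and sides on $K,L',L$. The idea is that an isotopy from $L$ to $L'$ forces a holomorphic triangle of this kind to exist. An approximate triangle is sufficient. We produce one in section \ref{sec:strips} and deduce the Proposition in section \ref{sec:inequality}.

Now take $L' = \tau_K^k(L)$ with $k>0$. This sphere meets $K$ in a single point $y$. The computation in section \ref{sec:twists} shows that, for a suitable model of the twist, $f$ attains its maximum at $y$ and nowhere else. If $L'$ is Lagrangian isotopic to $L$, the Proposition therefore forces $z = y$, so that $y$ lies on $L$. For even $k$ it does. However, a small rotation of $K$ moves $y$ off $L$ while keeping it the only maximum point, and this gives the contradiction.

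\section{Holomorphic strips}\label{sec:strips}

In this section and the next we assume the hypotheses of Proposition \ref{th:inequality}. Write $L' = \phi_1(L)$, where $(\phi_t)$ is the flow of a compactly supported Hamiltonian $H: [0,1] \times M \to \R$. Its vector field $X_t$ is defined by $\omega(\cdot,X_t) = dH_t$. After reparametrizing time we may assume that $H_t = 0$ for $t$ near $0$ and $1$.

Choose a collar of the boundary on which $\omega = d(r\alpha)$, where $\alpha$ is a contact form and the coordinate $r$ increases outwards. Take it so thin that its closure misses $K$, $L$ and the supports of all $H_t$. Fix an $\omega$-compatible almost complex structure $J$ with $dr \circ J = -r\alpha$ on the collar. Then $r$ is subharmonic along $J$-holomorphic curves.

Let $Z = \R \times [0,1] \subset \C$. Let $\B$ be the Banach manifold of maps $v: Z \to M$ of class $W^{1,4}$ which are asymptotic to $x$ at both ends and satisfy
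\[
v(\R \times 0) \subset L, \qquad v(\R \times 1) \subset K.
\]
Let $Y$ be a one-form on $Z$, compactly supported in the interior, with values in the Hamiltonian vector fields on $M$. For $v \in \B$ we consider the equation
\begin{equation}\label{eq:cr}
(dv - Y(v))^{0,1} = 0
\end{equation}
and the energy $E(v) = \frac12 \int_Z |dv - Y(v)|^2$. We quote two standard facts, which apply because $x$ is the only point of $K \cap L$ and is transverse. See \cite{floer}, \cite{rs}, \cite[Chapters 4 and 8]{ms} and \cite[Section 8]{book}.

\begin{itemize}
\item[(A)] \emph{Fredholm property.} The left hand side of \eqref{eq:cr} is a smooth section of the bundle over $\B$ whose fibres consist of the $(0,1)$-forms of class $L^4$. Its zeros are smooth maps which converge exponentially at the ends, with all derivatives. Its linearization at a zero is a Fredholm operator, and is invertible if $Y = 0$ and $v \equiv x$.

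\item[(B)] \emph{Compactness.} Let $v_j$ solve \eqref{eq:cr} with $Y$ replaced by $c_jY$, where $c_j \in [0,1]$. Suppose that the energies are bounded and that the images lie in a fixed compact set. Then $(c_j,v_j)$ has a subsequence converging in $[0,1] \times \B$, unless there is a nonconstant $J$-holomorphic sphere, a nonconstant $J$-holomorphic disc with boundary on $K$ or on $L$, or a nonconstant $J$-holomorphic strip in $\B$.
\end{itemize}

To describe the forms $Y$ that we need, we change the coordinate on $Z$. The relation
\[
e^{-\pi w} = 1 + e^{-\pi(s+it)}
\]
defines a biholomorphic map $s+it \mapsto w$ from $Z \setminus \{i\}$ to $Z \setminus \{0\}$. The two ends of the $w$-strip correspond to $s \to -\infty$ and to $s+it \to i$, while $s \to +\infty$ corresponds to the ordinary boundary point $w = 0$. Given $\beta \in C^\infty_c(\R,\R)$, let $Y_\beta$ be the form on the $w$-strip which equals $\beta(s)X_t\,dt$ in the new coordinate. If $v$ solves \eqref{eq:cr} for $Y = Y_\beta$, then $u(s,t) = v(w)$ satisfies
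\begin{equation}\label{eq:floer}
\begin{cases}
\partial_s u + J(\partial_t u - \beta(s) X_t(u)) = 0, \\
u(s,0) \in L \text{ for all } s, \\
u(s,1) \in K \text{ for } s<0, \qquad u(s,1) \in L \text{ for } s>0.
\end{cases}
\end{equation}
For $s \neq 0$ set
\[
A(s) = \int_0^1 \big( \lambda(\partial_t u) - \beta(s) H_t(u) \big)\, dt.
\]
The equation gives $|\partial_s u|^2 = \omega(\partial_s u,\partial_t u) - \beta(s)\,\partial_s(H_t(u))$. Since $\lambda$ vanishes on $K$ and $L$, Stokes' theorem shows that for nonzero $s_0 < s_1$,
\begin{equation}\label{eq:stokes}
\int_{s_0}^{s_1}\!\!\int_0^1 |\partial_s u|^2\, dt\, ds
= A(s_1) - A(s_0) + \int_{s_0}^{s_1}\!\!\int_0^1 \beta'(s) H_t(u)\, dt\, ds.
\end{equation}
The puncture $i$ contributes nothing: by (A), it can be cut off along arcs whose images have length tending to zero.

\begin{lemma}\label{th:bounds}
Suppose that $\int |\beta'| \leq 2$. Then every solution of \eqref{eq:cr} with $Y = Y_\beta$ has energy at most $C = 2\max|H|$, and its image avoids the collar. If $\beta = 0$, the only solution is $v \equiv x$.
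\end{lemma}

\begin{proof}
The length of $u(s,\cdot)$ tends to zero as $s \to -\infty$ by (A), and as $s \to +\infty$ because $v$ is smooth at $w = 0$. Hence $A(s) \to 0$ in both cases. The energy is conformally invariant, so \eqref{eq:stokes} yields
\[
E(v) = \iint |\partial_s u|^2 = \iint \beta'(s)H_t(u) \leq C.
\]
For $\beta = 0$ the energy vanishes and $v$ is constant. Finally, if $v$ entered the collar, the subharmonic function $r \circ v$ would attain a maximum at an interior point. By the strong maximum principle, the set where it does so would be open and closed in $Z$, contradicting the boundary conditions.
\end{proof}

\begin{lemma}\label{th:existence}
Suppose that $\int |\beta'| \leq 2$. Then \eqref{eq:cr} has a solution for $Y = Y_\beta$.
\end{lemma}

\begin{proof}
Let $\MM \subset [0,1] \times \B$ be the zero set of $S(c,v) = (dv - cY_\beta(v))^{0,1}$. Lemma \ref{th:bounds}, applied to $c\beta$, provides the bounds required in (B) and excludes nonconstant holomorphic strips. Spheres and discs have zero area by Stokes' theorem. Hence $\MM$ is compact. It has exactly one point with $c = 0$, and that point is regular by (A).

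The homotopy invariance of the mod $2$ degree now gives a point with $c = 1$. We recall the argument. Suppose there is no such point. Since $\MM$ is compact, there are finitely many smooth sections $e_1,\dots,e_N$, vanishing near $c = 0$, which span the cokernel of the linearization of $S$ at each point of $\MM$. Near $\MM \times \{0\}$, the solutions $(c,v,b)$ of
\[
S(c,v) = b_1e_1(c,v) + \dots + b_Ne_N(c,v)
\]
form a finite-dimensional manifold $\NN$, whose boundary consists of the points $(0,x,b)$. The projection $\NN \to \R^N$ has the compact fibre $\MM$ over $0$. After shrinking $\NN$, it is therefore a proper map to a small ball around $0$. By Sard's theorem it has a regular value in that ball. The fibre over this value is a compact manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{The action inequality}\label{sec:inequality}

The action of a path $\gamma: [0,1] \to M$ is
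\[
a(\gamma) = \int_0^1 \big( \lambda(\dot\gamma) - H_t(\gamma) \big)\, dt.
\]
Cartan's formula gives $\frac{d}{dt}\phi_t^*\lambda = \phi_t^*\,d(\lambda(X_t) - H_t)$. Hence, for any compactly supported Hamiltonian,
\begin{equation}\label{eq:cartan}
\phi_1^*\lambda = \lambda + dg, \qquad \text{where } g(m) \text{ is the action of the orbit } t \mapsto \phi_t(m).
\end{equation}

\begin{proof}[Proof of Proposition \ref{th:inequality}]
The sphere $L$ is connected and $\lambda|L = 0$. By \eqref{eq:cartan} we may therefore assume, after adding a constant to $f$, that $f(\gamma(1)) = a(\gamma)$ for every orbit $\gamma$ starting on $L$.

For $R \geq 1$ choose $\beta$ with $\beta = 1$ on $[-R,R]$ and $\int|\beta'| = 2$. Let $u$ be the solution of \eqref{eq:floer} given by Lemma \ref{th:existence}. Its energy is at most $C$, so there are $s_- \in (-R,0)$ and $s_+ \in (0,R)$ such that the paths $\gamma_R^\pm = u(s_\pm,\cdot)$ satisfy
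\begin{equation}\label{eq:almost}
\int_0^1 |\dot\gamma_R^\pm - X_t(\gamma_R^\pm)|^2\, dt = \int_0^1 |\partial_s u(s_\pm,t)|^2\, dt \leq C/R.
\end{equation}
Both paths start on $L$. The path $\gamma_R^-$ ends on $K$, and $\gamma_R^+$ ends on $L$. Since $\beta = 1$ on $[s_-,s_+]$, equation \eqref{eq:stokes} implies that
\[
a(\gamma_R^-) \leq a(\gamma_R^+).
\]
All these paths lie in a fixed compact set, and by \eqref{eq:almost} their derivatives are bounded in $L^2$. By the Arzel\`a--Ascoli theorem they converge uniformly to paths $\gamma^\pm$ along some sequence $R \to \infty$. Using \eqref{eq:almost} again, we see that the derivatives converge in $L^2$ to $X_t(\gamma^\pm)$. Thus the $\gamma^\pm$ are orbits starting on $L$, and $a(\gamma^-) \leq a(\gamma^+)$. Take $y = \gamma^-(1)$ and $z = \gamma^+(1)$.
\end{proof}

\begin{remark}\label{rem:floer}
In Floer-theoretic language, the isomorphism $HF(K,L) \to HF(K,L')$ induced by the isotopy is multiplication by a class in $HF(L,L')$; see for instance \cite[Section 2.2]{bc}. Since $HF(K,L) \neq 0$, the product must count at least one holomorphic triangle. This is the usual route to inequalities like Proposition \ref{th:inequality}.
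\end{remark}

\section{Generalized Dehn twists}\label{sec:twists}

We use the model
\[
T^*S^n = \{ (q,p) \in \R^{n+1} \times \R^{n+1} : |q| = 1,\ \langle q,p \rangle = 0 \}, \qquad \lambda_0 = \langle p,dq \rangle.
\]
Fix any symplectic identification of a neighbourhood of $K$ with $\{|p|<\epsilon\}$ which takes $K$ to the zero-section. A \emph{profile} is a function $\psi \in C^\infty(\R,\R)$ which vanishes on $[\epsilon/2,\infty)$ and satisfies $\psi(t) + \psi(-t) = 2\pi$. Writing $e = p/|p|$ and $\theta = \psi(|p|)$, set
\[
\tau(q,p) = \big( q\cos\theta + e\sin\theta,\ |p|(e\cos\theta - q\sin\theta) \big).
\]
Because $\cos\psi$ is even and $\sin\psi$ is odd, this extends smoothly over the zero-section, where it is the antipodal map. Extending it by the identity to the rest of $M$ gives the twist $\tau = \tau_K$ of \cite[Section 6]{knotted}. Profiles form a convex set, so the Lagrangian isotopy class of $\tau^k(L)$ does not depend on $\psi$.

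\begin{lemma}\label{th:liouville}
We have $\tau^*\lambda_0 = \lambda_0 + dF$, where
\[
F(q,p) = -\int_{|p|}^\infty t\,\psi'(t)\, dt.
\]
\end{lemma}

\begin{proof}
The integrand is odd, so the integral is an even function of its lower limit, and $F$ is smooth. Away from the zero-section, the vectors $q$ and $e$ are orthonormal. Hence $\langle q,dq \rangle = \langle e,de \rangle = 0$ and $\langle q,de \rangle = -\langle e,dq \rangle$, which gives
\[
\tau^*\lambda_0 = |p| \big( \cos^2\theta\, \langle e,dq \rangle - \sin^2\theta\, \langle q,de \rangle + d\theta \big) = \lambda_0 + |p|\,d\theta = \lambda_0 + dF. \qedhere
\]
\end{proof}

To combine this with Proposition \ref{th:inequality}, we need a primitive adapted to both.

\begin{lemma}\label{th:primitive}
After a Lagrangian isotopy of $L$, during which $x$ remains the only intersection point with $K$ and remains transverse, there is a primitive $\lambda$ of $\omega$ such that $\lambda|L = 0$ and $\lambda = \lambda_0$ near $K$.
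\end{lemma}

\begin{proof}
Take a chart $Q$ on $K$ centred at $x$, with dual fibre coordinates $P$. By transversality, in a product neighbourhood of $x$ the sphere $L$ is a graph $Q = \nabla W(P)$, with $W(P) = O(|P|^2)$. Let $\chi$ be a cutoff function supported in the unit ball and equal to $1$ near $0$. Replace $W$ by
\[
W_t(P) = (1 - t\chi(P/\eta))\,W(P), \qquad 0 \leq t \leq 1.
\]
On $\{|P| \leq \eta\}$ we have $\nabla W_t = O(\eta)$, so for small $\eta$ the new graphs stay in the product neighbourhood. They define an isotopy of the required kind, at the end of which $L$ agrees near $x$ with the cotangent fibre.

Now take any primitive of $\omega$. Since $H^1(S^n;\R) = 0$, it differs from $\lambda_0$ near $K$ by the differential of a function. Cutting off that function, we obtain a primitive $\lambda_1$ which equals $\lambda_0$ near $K$. Then $\lambda_1|L$ is exact and vanishes near $x$, so $\lambda_1|L = dh$ with $h = 0$ near $x$. The support of $h$ is disjoint from $K$. Extend $h$ to a function on $M$ which vanishes near $K$, and set $\lambda = \lambda_1 - dh$.
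\end{proof}

\section{Proof of Theorem \ref{th:main}}

Suppose that two of the spheres are Lagrangian isotopic. Applying a power of $\tau$, we find $k>0$ such that $\tau^k(L)$ is Lagrangian isotopic to $L$. This remains true if we move $L$ by a Lagrangian isotopy or change the profile.

Take $L$ and $\lambda$ as in Lemma \ref{th:primitive}, and choose $0<\delta<\epsilon$ such that $\lambda = \lambda_0$ on $U = \{|p|<\delta\}$. Choose a nonincreasing profile which vanishes on $[\delta/2,\infty)$ and has $\psi'(0)<0$. The function $F$ of Lemma \ref{th:liouville} then extends by zero to $M$. It takes a constant value $F_0>0$ on $K$, and
\begin{equation}\label{eq:max}
F < F_0 \quad \text{on } M \setminus K.
\end{equation}
Since $F \circ \tau = F$, we have $(\tau^k)^*\lambda = \lambda + k\,dF$ on all of $M$.

Next we introduce the rotation. Regard $x$ as a point of $S^n$, and take a skew-symmetric matrix $B$ with $Bx \neq 0$. Let $G$ be a compactly supported function on $M$ which equals $\langle p,Bq \rangle$ on $U$. Let $\rho$ be the time-one map of the Hamiltonian $\nu G$, where $\nu>0$. This map preserves $U$ and acts there by
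\[
\rho(q,p) = (e^{\nu B}q, e^{\nu B}p).
\]
In particular it preserves $K$ and $F$. By \eqref{eq:cartan}, $\rho^*\lambda = \lambda + dg$, where $g$ is obtained by integrating $\nu(\lambda(X_G) - G)$ along orbits. This integrand vanishes on $U$, and it is $O(\nu)$ uniformly on $M$. Hence, for small $\nu$,
\begin{equation}\label{eq:small}
g = 0 \text{ on } U, \qquad |g| < kF_0 \text{ on } M, \qquad \rho(x) \neq \pm x.
\end{equation}

Set $\Phi = \tau^k \circ \rho$ and $L' = \Phi(L)$. The sphere $L'$ is Lagrangian isotopic to $\tau^k(L)$, and hence to $L$. We have $\Phi^*\lambda = \lambda + d(kF+g)$ and $\lambda|L = 0$, so
\[
f = (kF+g) \circ \Phi^{-1}|L'
\]
is a primitive of $\lambda|L'$. The function $kF+g$ equals $kF$ on $U$ and $g$ outside $U$. By \eqref{eq:max} and \eqref{eq:small}, it is equal to $kF_0$ on $K$ and strictly smaller everywhere else. Since $\Phi(K) = K$, it follows that
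\[
f = kF_0 \text{ on } L' \cap K, \qquad f < kF_0 \text{ on } L' \setminus K.
\]
The only point of $L' \cap K$ is $y = \Phi(x) = (-1)^k\rho(x)$. It differs from $x$, so it does not lie on $L$. Thus every $z \in L' \cap L$ lies outside $K$ and satisfies $f(z) < f(y)$. This contradicts Proposition \ref{th:inequality}. \qed

\end{document}
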